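\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gf}{\mathfrak f}
\newcommand{\Dfl}{D_{\rm fl}}
\newcommand{\sx}{\mathsf x}
\newcommand{\cyc}{\sum_{\rm cycl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Wilczynski invariants of $(2,n)$-distributions\\ vanish only for the flat model}
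\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I.~Zelenko proved that the fundamental form of a $(2,5)$-distribution, defined by the
Jacobi curves of abnormal extremals, is a constant multiple of Cartan's tensor. It is
therefore a complete obstruction to flatness. In dimension $n$ the Jacobi curves have
$n-4$ basic invariants, the generalized Wilczynski invariants. We prove that they form a
complete obstruction to flatness for every $n\geq5$: if they vanish for a bracket
generating rank 2 distribution with 5-dimensional cube, then near every point this
distribution is equivalent to that of the equation $z'=(y^{(n-3)})^2$. For $n>5$ this was
known for distributions defined by a Lagrangian. None of the $n-4$ invariants can be
omitted. As a consequence, a non-flat germ of maximal class has at most $2n-3$ independent
infinitesimal symmetries.
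\end{abstract}

\section{Introduction}

A $(2,n)$-distribution is a smooth field $D$ of tangent planes on an $n$-dimensional
manifold $M$. Two germs of distributions are equivalent if a local diffeomorphism takes
one to the other. The powers of $D$ are given by $D^1=D$, $D^j=D^{j-1}+[D,D^{j-1}]$, and
their dimensions at $q$ form the {\it small growth vector}. The distribution is
{\it bracket generating} if its powers exhaust each tangent space. It is
{\it equiregular} at $q$ if the small growth vector is constant near $q$. Throughout the
paper
\begin{equation}\label{stand}
D \text{ is bracket generating},\qquad \dim D^3(q)=5\quad\forall q\in M,\qquad m=n-3 .
\end{equation}
We call $D$ {\it flat at} $q$ if its germ at $q$ is equivalent to a germ of the
distribution of the Monge equation $z'=(y^{(m)})^2$.

For $n=5$ E.~Cartan \cite{cartan} found a quartic form on $D$ which vanishes identically
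if and only if $D$ is flat. Zelenko \cite{zelvar}, using the theory of Jacobi curves
\cite{jac}, defined the {\it fundamental form} of a $(2,n)$-distribution, and proved in
\cite{zelcart} that for $n=5$ Cartan's tensor is $-35$ times this form. So in dimension 5
flatness can be read off from the linearizations along individual abnormal extremals.

For $n>5$ Doubrov and Zelenko \cite{dzloc} constructed a canonical frame on a
$(2n-1)$-dimensional bundle for distributions of so-called maximal class; a Cartan
connection is given in \cite{ddz}. Day and Zelenko \cite{dayzel} proved that the class is
maximal at all equiregular points. The Jacobi curves now have $n-4$ basic invariants
$\cW_4,\cW_6,\dots,\cW_{2m}$, the {\it generalized Wilczynski invariants}. For $n=5$ the
only one is the fundamental form, up to a constant factor. Distributions with a nonzero
Wilczynski invariant were studied in \cite{dzwil}. In the opposite case, the strongest
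result known to us is that of \cite{dzvar}: if $D$ is given by an equation
$z'=f(x,y,\dots,y^{(m)})$, $m\geq 3$, and its Wilczynski invariants vanish, then $D$ is
flat. Such distributions are very special. They have the smallest possible growth
$(2,3,5,6,7,\dots)$ and the symmetry $\partial_z$. Moreover, the analogous statement for
general ordinary differential equations is false \cite{doub}.

In the present paper we prove that {\it every distribution satisfying \eqref{stand} whose
Wilczynski invariants vanish is flat at every point} (Theorem \ref{main}). Neither
equiregularity nor maximality of class is assumed. We also show that all $n-4$ invariants
are needed, and that for every $n\geq6$ the linearized statement is false (Theorem
\ref{sharp}). Thus the completeness established in \cite{zelcart} holds in all
dimensions, although for $n\geq 6$ it cannot come from a linear identity between
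invariants.

The paper is organized as follows. Section 2 recalls the construction of the Wilczynski
invariants. In section 3 we describe the flat model and state the results. In section 4 we
show that vanishing of the invariants forces the abnormal trajectories of nilpotent
approximations of $D$ to be algebraic, and we deduce that two such approximations are
flat. In section 5 we use this to show that a natural $GL_2$-structure on the space of
abnormal extremals has no torsion and no curvature. The main theorem is proved in section
6, and the remaining statements in section 7.

\section{Wilczynski invariants of $(2,n)$-distribution}

The material of this section is taken from \cite{zelvar,dzloc,dzwil,dayzel}.

\medskip
{\bf 2.1 Abnormal extremals and Jacobi curves.}
For a vector field $\xi$ on $M$ put $u_\xi(\lambda)=\langle\lambda,\xi\rangle$,
$\lambda\in T^*M$. Let $\vec u_\xi$ be the Hamiltonian lift of $\xi$, so that
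$\vec u_\xi(u_{\xi'})=u_{[\xi,\xi']}$. Given a local basis $X_1,X_2$ of $D$, let
$$X_3=[X_1,X_2],\qquad X_4=[X_1,X_3],\qquad X_5=[X_2,X_3],\qquad u_i=u_{X_i}.$$
The field
\begin{equation}\label{h}
\vec h=u_4\vec u_2-u_5\vec u_1
\end{equation}
is tangent to $(D^2)^\perp\setminus(D^3)^\perp$ and spans the kernel of the restriction of
the symplectic form. It defines a line field $\cC$ on the $(2m+2)$-dimensional manifold
$$\cM=\mathbb P\bigl((D^2)^\perp\setminus(D^3)^\perp\bigr),\qquad \pi:\cM\to M .$$
Integral curves of $\cC$, or of $\vec h$, are called {\it abnormal extremals}, and their
projections to $M$ are {\it abnormal trajectories}. By \eqref{h}, every direction in
$D(q)$ is tangent to an abnormal trajectory.

Let $\phi$ be the projection of a flow box of $\cC$ onto its space of leaves $N$. The
Liouville form induces a contact distribution $\Delta$ on $N$. So each $\Delta_\gamma$,
$\gamma\in N$, is a $2m$-dimensional space with a symplectic form defined up to a factor.
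Put $\cJ=\pi_*^{-1}(D)$. The {\it Jacobi curve} of $\gamma$ is the curve of Lagrangian
subspaces
$$\lambda\mapsto J_\gamma(\lambda)=\phi_*\cJ(\lambda)\subset\Delta_\gamma,
\qquad\lambda\in\gamma .$$
It is an immersion, because $[\cC,\cJ]\not\subset\cJ$ at every point.

\begin{remark}\label{recover}{\rm
We have $\cJ(\lambda)=\phi_*^{-1}J_\gamma(\lambda)$, and $\ker\pi_*$ is the Cauchy
characteristic distribution of $\cJ$. Hence the germ of $\cJ$ at $\lambda$ determines the
germ of $D$ at $\pi(\lambda)$ up to equivalence.} $\Box$
\end{remark}

{\bf 2.2 Regular points.}
A point $\lambda\in\gamma$ is {\it regular} if the derivatives of order $\leq m$ at
$\lambda$ of sections of $J_\gamma$ span $\Delta_\gamma$. Regular points form an open
subset of $\cM$, which is Zariski open in each fiber. The distribution is of {\it maximal
class} at $q$ if there is a regular point over $q$.

\begin{prop}[{\cite[Theorem 1.2]{dayzel}}]\label{maxclass}
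A distribution satisfying \eqref{stand} is of maximal class at every point where it is
equiregular. In particular, regular points are dense in $\cM$.
\end{prop}

Near a regular point there is a unique curve of lines
$\ell_\gamma=\R E(t)\subset\Delta_\gamma$ such that $E,E',\dots,E^{(2m-1)}$ is a basis of
$\Delta_\gamma$ and $J_\gamma=\spn(E,\dots,E^{(m-1)})$.

\medskip
{\bf 2.3 The invariants.}
The section $E$ and the parameter $t$ can be chosen so that
\begin{equation}\label{LF}
E^{(2m)}=\sum_{k=3}^{2m}b_k(t)\,E^{(2m-k)} .
\end{equation}
Wilczynski \cite{wil} showed that, for certain universal constants $c_{kj}$, the
differentials
$$\cW_k=\Bigl(b_k+\sum_{3\leq j<k}c_{kj}\,b_j^{(k-j)}\Bigr)(dt)^k$$
do not depend on these choices. Those with odd $k$ vanish, since $J_\gamma$ is Lagrangian.
The remaining ones, $\cW_4,\dots,\cW_{2m}$, are the {\it generalized Wilczynski
invariants} of $D$. The functions $\cW_k(\vec h)$ depend rationally on $\lambda$ and on a
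finite jet of $(X_1,X_2)$, and have no poles at regular points.

\begin{defin}
A distribution is called $\cW$-flat if $\cW_4,\cW_6,\dots,\cW_{2m}$ vanish at all regular
points. Equivalently, near each regular point the curve $\ell_\gamma$ is an arc of a
rational normal curve in $\mathbb P\Delta_\gamma$.
\end{defin}

\section{The flat model}

It will be convenient to denote a basis of $D$ by $(X,Y_0)$ and to put
\begin{equation}\label{XYZ}
Y_{i+1}=[X,Y_i],\qquad Z=[Y_0,Y_1],\qquad p_i=u_{Y_i},\qquad \zeta=u_Z .
\end{equation}
Then \eqref{h} becomes
\begin{equation}\label{h2}
\vec h=p_2\,\vec u_{Y_0}-\zeta\,\vec u_X .
\end{equation}
The flat model $\Dfl$ is spanned, in coordinates $(x,y_0,\dots,y_m,z)$, by
$$X=\partial_x+\sum_{i<m}y_{i+1}\partial_{y_i}+y_m^2\partial_z,\qquad Y_0=\partial_{y_m}.$$
Here $X,Y_0,\dots,Y_m,Z$ is a basis of a Lie algebra $\gf_m$, whose only nonzero brackets
are
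\begin{equation}\label{fm}
[X,Y_i]=Y_{i+1}\quad(0\leq i<m),\qquad [Y_0,Y_1]=Z .
\end{equation}
So $\Dfl$ is a left-invariant distribution on the corresponding nilpotent group. The next
lemma is known \cite{dzvar,dzwil}. We recall the argument because we need the description
of $\Delta_\gamma$.

\begin{lemma}\label{quad}
Consider the distribution of the equation $z'=y_m^2+\sum_{i=1}^m r_iy_{m-i}^2$ with
constant $r_i$. All points with $\zeta\neq0$ are regular. There the curve $\ell_\gamma$,
parametrized by $x$, has a section satisfying
\begin{equation}\label{EL}
E^{(2m)}+\sum_{i=1}^m(-1)^ir_iE^{(2m-2i)}=0 .
\end{equation}
In particular, $\Dfl$ is $\cW$-flat.
\end{lemma}

\Proof An extremal with $\zeta\ne0$ is given by a solution $y(x)$ of the Euler--Lagrange
equation, which is the scalar equation \eqref{EL}, together with the value $z(0)$. The
direction $\partial_z$ is transversal to $\Delta$, so the variation of $y$ identifies
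$\Delta_\gamma$ with the space of solutions. Then $J_\gamma(x)$ consists of the solutions
with a zero of order $\geq m$ at $x$. Each differentiation lowers this order by one. This
gives regularity, and shows that the skew-orthogonal complement of $\ell_\gamma(x)$
consists of the solutions vanishing at $x$. So the symplectic form identifies
$\ell_\gamma(x)$ with the line of the functional $y\mapsto y(x)$, which satisfies
\eqref{EL}. \qed

We can now state the main result.

\begin{theor}\label{main}
Let $D$ be a bracket generating $(2,n)$-distribution, $n\geq5$, with $\dim D^3=5$
everywhere. Then $D$ is flat at every point of $M$ if and only if its generalized
Wilczynski invariants $\cW_4,\cW_6,\dots,\cW_{2n-6}$ vanish identically.
\end{theor}

The ``only if'' part is contained in Lemma \ref{quad}. For $n=5$ the ``if'' part follows
from \cite{zelcart} and \cite{cartan}, and we do not reprove it. {\it From now on
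$n\geq6$, that is, $m\geq3$.} The theorem is sharp in the following two senses.

\begin{theor}\label{sharp}
Let $n\geq6$.

{\rm (a)} For each $j$, $2\leq j\leq n-3$, there is a $(2,n)$-distribution whose only
nonzero Wilczynski invariant is $\cW_{2j}$.

{\rm (b)} There is a smooth family $D_\ve$ with $D_0=\Dfl$ whose Wilczynski invariants are
all $O(\ve^2)$, but which no smooth family of local diffeomorphisms brings to the form
$\Dfl+O(\ve^2)$.
\end{theor}

A phenomenon related to (b) was noticed in \cite{dzvar} for Lagrangians of orders 3 and 4.

The flat germ has $2n-1$ independent symmetries \cite{dzloc}. The bound $2n-3$ was proved
in \cite{dzwil} under the hypothesis that some Wilczynski invariant is nonzero. Theorem
\ref{main} replaces this hypothesis by non-flatness.

\begin{cor}\label{gap}
If $D$ is of maximal class at $q$ and is not flat at $q$, then the algebra of germs at $q$
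of its infinitesimal symmetries has dimension at most $2n-3$. The bound is attained.
\end{cor}

\section{Nilpotent approximations of a $\cW$-flat distribution}

{\bf 4.1 Passing to the limit.}
We use a weighted form of the standard nilpotent approximation (see \cite{bel}). A similar
reduction is applied to the maximality of class in \cite{dayzel}.

Let $E_1,\dots,E_n$ be a frame near $q$ with $D=\spn(E_1,E_2)$. Suppose that positive
integers $w_i$, the weights, are given such that
\begin{equation}\label{filt}
[E_i,E_j]=\sum_{w_k\leq w_i+w_j}c_{ij}^kE_k .
\end{equation}
The numbers $c_{ij}^k(q)$ with $w_k=w_i+w_j$ are the structure constants of a graded
nilpotent Lie algebra $\gm$. Let $G$ be its simply connected group, and let $\widehat D$
be the left-invariant distribution spanned by the first two basis vectors. Introduce
coordinates near $q$ by $x\mapsto\exp(\sum x_iE_i)(q)$, and use exponential coordinates on
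$G$. Put
$$\delta_\ve(x)=(\ve^{w_1}x_1,\dots,\ve^{w_n}x_n),\qquad
E_i^\ve=\ve^{w_i}\delta_\ve^*E_i,\qquad D_\ve=\delta_\ve^*D .$$

\begin{lemma}\label{limit}
As $\ve\to0$, the frame $E_i^\ve$ converges near the origin, with all derivatives, to the
left-invariant frame of $G$. If $D$ is $\cW$-flat and $\widehat D$ satisfies
\eqref{stand}, then $\widehat D$ is $\cW$-flat.
\end{lemma}

\Proof In its own exponential coordinates a frame is determined by its structural
functions. Indeed, if $\theta$ is the dual coframe, then $\Theta(t)=t\,\theta_{tx}(v)$
solves
$$\dot\Theta^k=v^k-\sum_{i,j} c_{ij}^k(tx)\,x_i\,\Theta^j,\qquad\Theta(0)=0 .$$
The coordinates $x$ are exponential for each frame $E_i^\ve$. The structural functions of
this frame are $\ve^{w_i+w_j-w_k}c_{ij}^k\circ\delta_\ve$, and by \eqref{filt} they
converge with all derivatives to the structure constants of $\gm$. This proves the first
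claim. The second follows because regularity is an open condition on a finite jet, and the
invariants are continuous in this jet. \qed

{\bf 4.2 Abnormal trajectories are algebraic.}
Let $\gm$, $G$, $\widehat D$ be as above. A polynomial on $G$ means a polynomial in
exponential coordinates. Along an extremal $\lambda(t)$ with trajectory $g(t)$, $g(0)=e$,
we have $u_\xi(\lambda(t))=\langle\lambda(0),\Ad_{g(t)}\xi\rangle$ for $\xi\in\gm$. So
along an extremal each $u_\xi$ is the restriction of a polynomial on $G$.

\begin{prop}\label{rational}
Suppose that $\widehat D$ satisfies \eqref{stand} and is $\cW$-flat.

{\rm (i)} Near a regular point an abnormal extremal has a parameter $t$ in which every
polynomial on $G$ restricts to a rational function.

{\rm (ii)} Any two polynomials on $G$ are algebraically dependent along every abnormal
trajectory.
\end{prop}

\Proof Let $\mathfrak s=\gm\oplus\R\delta$ be the Lie algebra of the group generated by
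left translations and dilations of $G$, where $\ad\delta$ is the grading derivation. Put
$\mathfrak d=\widehat D(e)\oplus\R\delta$. The vector field defined by
$\xi\in\mathfrak s$ is a symmetry of $\widehat D$. Its value at $g$ lies in
$\widehat D(g)$ if and only if $\xi\in\Ad_g\mathfrak d$. Every symmetry lifts to $\cM$ and
descends to $N$, so evaluation at an extremal $\gamma$ gives a linear map
$\rho:\mathfrak s\to T_\gamma N$. Since $\cJ=\phi_*^{-1}J_\gamma$, we obtain
\begin{equation}\label{key}
\Ad_{\pi(\lambda)}\mathfrak d=\rho^{-1}\bigl(J_\gamma(\lambda)\bigr),
\qquad\lambda\in\gamma .
\end{equation}

Consider the orbit map $\Psi(g)=\Ad_g\mathfrak d$ from the complexified group
$G_{\mathbb C}$ to the Grassmannian of 3-dimensional subspaces of
$\mathfrak s_{\mathbb C}$. Suppose that $\xi\in\gm$ and
$[\xi,\mathfrak d]\subset\mathfrak d$. Then $[\delta,\xi]\in\widehat D(e)$, hence
$\xi\in\widehat D(e)$. Now $[\xi,\widehat D(e)]\subset\widehat D(e)$ gives $\xi=0$. Thus
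the stabilizer of $\mathfrak d$ is a finite subgroup of a unipotent group, so it is
trivial. Therefore $\Psi$ is an isomorphism of algebraic varieties onto a locally closed
orbit. Consequently, for a polynomial $f$ on $G$, the orbit is covered by finitely many
Zariski open sets on each of which $f\circ\Psi^{-1}$ is a quotient of two forms in the
Pl\"ucker coordinates.

Near a regular point of $\gamma$ let $t$ be an affine parameter of the rational normal
curve $\ell_\gamma$. Then $J_\gamma(t)$ is defined in $T_\gamma N$ by $m+1$ linear
equations whose coefficients are polynomials in $t$ of degree $<2m$. By \eqref{key} the
Pl\"ucker coordinates of $\Psi(g(t))$ are proportional to polynomials in $t$ of degree
bounded in terms of $m$. Hence $f(g(t))$ is rational, and its degree is bounded
independently of $\gamma$. This proves (i).

Given polynomials $f_1,f_2$, it follows that there is $d$ such that along each extremal
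with a regular point we have $F(f_1,f_2)=0$ for some polynomial $F$ of degree $\leq d$ and
norm 1. By analyticity the relation holds on the whole extremal. By Proposition
\ref{maxclass} the initial point of an arbitrary extremal is a limit of regular points.
Taking a convergent subsequence of the polynomials $F$, we get (ii). \qed

The advantage of property (ii) is that it passes to quotient groups.

\medskip
{\bf 4.3 The Tanaka symbol.}
At an equiregular point take a frame adapted to the flag $\{D^j\}$, giving weight $j$ to
the fields which complete a basis of $D^{j-1}$ to a basis of $D^j$. Then
$\gm=\bigoplus\gm_j$, $\gm_j=D^j(q)/D^{j-1}(q)$, is the {\it Tanaka symbol} of $D$ at $q$.
It is generated by $\gm_1$. The proof below goes through central extensions of the
algebras $\gf_k$; such extensions were studied for another purpose in \cite{ak}.

\begin{prop}\label{symbol}
The Tanaka symbol of a $\cW$-flat distribution at any equiregular point is isomorphic to
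$\gf_m$, graded so that $X$ and $Y_0$ have degree 1.
\end{prop}

\Proof By Lemma \ref{limit} the symbol has property (ii) of Proposition \ref{rational}. We
show by induction on $k\geq2$ that a symbol $\gm$ of dimension $k+3$ with growth
$(2,3,5,\dots)$ and property (ii) is isomorphic to $\gf_k$. For $k=2$ there is only one
symbol. Let $k\geq3$, and let $s\geq4$ be the top degree of $\gm$. Denote by $x_1,x_2,x_3$
the exponential coordinates corresponding to $X_1,X_2,X_3$.

{\it Case $s=4$.} For $\theta\in\gm_4^*$ the form $B_\theta(a,b)=\theta([a,[b,X_3]])$ on
$\gm_1$ is symmetric, and the map $\theta\mapsto B_\theta$ is injective. Suppose that some
$B_\theta$ is nondegenerate. After changing $X_1,X_2$ and rescaling $\theta$, its matrix
is ${\rm diag}(1,\epsilon)$ with $\epsilon=\pm1$. The restriction of an extremal to the
central subspace $\gm_4$ is constant; take it equal to $\theta$. By \eqref{h},
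$$\dot u_4=-u_5,\quad \dot u_5=\epsilon u_4,\quad \dot x_1=-u_5,\quad \dot x_2=u_4,\quad
\dot x_3=\tfrac12(x_1\dot x_2-x_2\dot x_1).$$
This system has a solution in which $x_1=u_4$ equals $\cos t$ or $\cosh t$,
$x_2=\epsilon u_5$, and $x_3=t/2$. This contradicts (ii). So all $B_\theta$ are
degenerate. Every two-dimensional space of binary quadratic forms contains a nondegenerate
form, hence $\dim\gm_4=1$. Taking $Y_0$ in the kernel of $B_\theta$, we get
$\gm\cong\gf_3$.

{\it Case $s\geq5$.} Take $0\neq C\in\gm_s$. The abnormal extremals for $\gm/\R C$ are the
projections of those for $\gm$ with $u_C=0$. So the quotient has property (ii) and is
isomorphic to $\gf_{k-1}$. Choose $X,Y_0\in\gm_1$ accordingly, define $Y_i,Z\in\gm$ by
\eqref{XYZ}, and put $l=s-2\geq3$. Relations \eqref{fm} of the quotient can fail in $\gm$
only in degree $s$. Hence, for some $\kappa\in\R$,
$$[X,Z]=[Y_0,Z]=0,\qquad [Y_0,Y_i]=0\quad(i\geq2,\ i\neq l),\qquad [Y_0,Y_l]=\kappa C .$$
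The vectors $Y_2,\dots,Y_l,Z$ are independent and have degree $<s$, while
$Y_{l+1}\in\gm_s$ is central.

Suppose that $\kappa\neq0$. Take an extremal on which the first integrals $\zeta$ and
$u_C$ are equal to $-1$ and $1/\kappa$. By \eqref{h2},
$$\dot x_1=1,\qquad \dot p_i=p_{i+1}\quad(2\leq i<l),\qquad \dot p_l=p_{l+1}+p_2,\qquad
\dot p_{l+1}=0 .$$
There is a solution with $x_1=t$, $p_2=e^t-p_{l+1}$ and $p_3=\dots=p_l=e^t$. This again
contradicts (ii). So $\kappa=0$. Then the span of $X$, $Z$ and the $Y_i$ is invariant
under $\ad X$ and $\ad Y_0$, so it is all of $\gm$. Counting dimensions, we see that
$X,Y_0,\dots,Y_k,Z$ is a basis. The two generators act on it as in $\gf_k$, hence
$\gm\cong\gf_k$. \qed

{\bf 4.4 A second approximation.}
For $m\geq3$ the line $\R Y_0\subset\gf_m$ consists of the elements of degree 1 commuting
with all elements of degree 3. So on the equiregular set a $\cW$-flat distribution
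contains a canonical smooth line field
\begin{equation}\label{L}
L=\{v\in D:\ [v,D^3]\subset D^3\}.
\end{equation}
Take a local basis $(X,Y_0)$ of $D$ with $Y_0\in L$. Relations \eqref{fm} are preserved by
rescaling the generators. They are also preserved by the substitution $X\to X+cY_0$, which
replaces $Y_2$ by $Y_2+cZ$ and fixes $Z$ and the other $Y_i$. Hence the fields
$X,Y_0,\dots,Y_m,Z$ form a frame, and their classes in the Tanaka symbol satisfy
\eqref{fm}. We give them new weights:
\begin{equation}\label{weights}
w(X)=2,\qquad w(Y_i)=2i+1,\qquad w(Z)=4 .
\end{equation}

\begin{prop}\label{second}
Let $D$ be $\cW$-flat and equiregular at $q$. Then this frame satisfies \eqref{filt} with
the weights \eqref{weights}, and the corresponding graded algebra is again given by
\eqref{fm}.
\end{prop}

\Proof For $j\geq3$ the space $D^j$ is spanned by the fields of weight $\leq2j-1$. By
Proposition \ref{symbol},
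$$[X,Z]\in D^3,\qquad [Y_i,Y_j]\in D^{i+j+1}\quad(i+j\geq2),\qquad [Y_i,Z]\in D^{i+3}.$$
For $[X,Y_m]$ there is nothing to check, since all weights are at most $2m+1$. This gives
\eqref{filt}. It also shows that the only brackets of the graded algebra not listed in
\eqref{fm} are
$$[Y_i,Z]=c_iY_{i+2},\qquad 0\leq i\leq m-2 .$$
Applying $\ad X$, we see that all $c_i$ are equal to one number $c$. If $m\geq4$, then
$cY_4=[Y_2,[Y_0,Y_1]]=0$ by the Jacobi identity.

Let $m=3$ and $c\neq0$. The distribution $\widehat D$ satisfies \eqref{stand}, so it is
$\cW$-flat by Lemma \ref{limit}. Along its extremals
$$\dot p_2=-\zeta p_3,\qquad \dot\zeta=c\,p_2^2,\qquad \dot p_3=0 ,$$
so $3p_3\zeta^2+2cp_2^3$ is a first integral. Choose a regular point at which this
integral, $p_3$ and $\zeta$ are all nonzero. By Proposition \ref{rational}(i), the pair
$(p_2,\zeta)$ gives a nonconstant rational map from a line to a nonsingular plane cubic.
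This is impossible, so $c=0$. \qed

\section{Canonical frame over the space of abnormal extremals}

In this section $D$ is $\cW$-flat, and $N$ is the space of leaves of a flow box consisting
of regular points. Each $\mathbb P\Delta_\gamma$ contains a distinguished rational normal
curve. For differential equations with vanishing Wilczynski invariants the analogous
structure on the solution space is treated in \cite{doub,cdt}; for $(2,5)$-distributions
see also \cite{ht}. The frame below is a simple instance of Tanaka's construction
\cite{tan}.

\medskip
{\bf 5.1 Structural equations.}
Let $V_k=S^k\R^2$ and $V=V_{2m-1}$. Let $\om$ be an $SL_2$-invariant symplectic form on
$V$. The {\it standard curve} in $\mathbb PV$ is the rational normal curve parametrized by
${\bf v}(t)=(1,t)^{2m-1}$. Its stabilizer in $GL(V)$ is $GL_2=GL_2(\R)$. Let $P\to N$ be
the principal $GL_2$-bundle of isomorphisms $\psi:V\to\Delta_\gamma$ which take the
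standard curve to the rational normal curve containing $\ell_\gamma$.

Let $\om'$ be the pullback by $\psi$ of the symplectic form of $\Delta_\gamma$. Then
$\om'({\bf v}^{(i)}(t),{\bf v}^{(j)}(t))=0$ for $i,j<m$ and, by differentiation, for
$i+j\leq2m-2$. So $\om'({\bf v}(s),{\bf v}(t))$ is a constant multiple of $(s-t)^{2m-1}$,
and $\om'$ is proportional to $\om$. Thus $\psi$ defines a vector
$\nu(\psi)\in T_\gamma N/\Delta_\gamma$ by
$$[\psi a,\psi b]=\om(a,b)\,\nu(\psi)\mod\Delta .$$

Choose a line field complementary to $\Delta$ and a principal connection on $P$. For
$a\in V$ let $a^\#$ be the horizontal field on $P$ whose value at $\psi$ projects to
$\psi a$. Let $\eta$ be the horizontal field projecting to the representative of
$\nu(\psi)$ in the chosen line. For $A\in\mathfrak{gl}_2$ let $A^\#$ be the fundamental
field. Then $[A^\#,a^\#]=(Aa)^\#$, $[A^\#,\eta]=(2m-1)({\rm tr}\,A)\,\eta$, and
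\begin{equation}\label{struct}
\begin{aligned}
{}[a^\#,b^\#]&=\om(a,b)\,\eta+T(a,b)^\#+R(a,b)^\#,\\
[\eta,a^\#]&=\tau(a)\,\eta+(Sa)^\#+Q(a)^\# .
\end{aligned}
\end{equation}
Here $T(a,b),Sa\in V$ and $R(a,b),Q(a)\in\mathfrak{gl}_2$. The tensors $T,\tau,R,S,Q$ are
equivariant functions on $P$.

A different choice replaces $a^\#$ by $a^\#+\alpha(a)^\#$ and $\eta$ by
$\eta+u^\#+\beta^\#$, where $\alpha(a),\beta\in\mathfrak{gl}_2$ and $u\in V$ depend
equivariantly on $\psi$. This adds to $T$ the tensor
\begin{equation}\label{dT}
(a,b)\mapsto\alpha(a)b-\alpha(b)a-\om(a,b)u .
\end{equation}
The pair $(\alpha,u)$ is determined by \eqref{dT}. Indeed, suppose that \eqref{dT}
vanishes, and put $\Pi_t=\spn({\bf v}(t),{\bf v}'(t))=\mathfrak{gl}_2\,{\bf v}(t)$. Taking
$a={\bf v}(s)$ and $b={\bf v}(t)$, we get $u\in\Pi_s+\Pi_t$ for all $s\neq t$. Any three
of the planes $\Pi_t$ are independent, because $2m\geq6$. Hence $u=0$. Then
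$\alpha({\bf v}(s)){\bf v}(t)\in\Pi_s\cap\Pi_t=0$, so $\alpha=0$.

Fix a $GL_2$-invariant complement to the space of tensors \eqref{dT}, and require that $T$
take values in it. This determines $\alpha$ and $u$. The remaining freedom $\beta$ adds
$-\om\otimes\beta$ to $R$. We remove it by requiring that the trace of $R$ with respect to
$\om$ vanish. The resulting frame on $P$ is canonical, and its structural functions depend
continuously on a finite jet of $D$. Define also $\nabla T$ by $(\nabla T)(a)=a^\#(T)$.

We say that $T$ and $\tau$ have {\it degree} 1, that $R$, $S$ and $\nabla T$ have degree
2, and that $Q$ has degree 3. A function $F$ of degree $d$ satisfies
$F(c\psi)=c^dF(\psi)$ for real $c\neq0$.

\begin{remark}\label{modelzero}{\rm
For $\Dfl$ all these functions vanish on the extremals with $\zeta\neq0$. Indeed, the
symmetry $(x,y,z)\mapsto(x,cy,c^2z)$ fixes the extremal $y=z=0$. By the proof of Lemma
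\ref{quad} it acts on $\Delta_\gamma$ as multiplication by $c$. So $F=c^dF$ over this
extremal, whence $F=0$. Further, adding to $y$ a polynomial of degree $<2m$ changes
$y_m^2$ by a total derivative, so it extends to a symmetry. These symmetries and the
translations of $z$ act transitively on the extremals with $\zeta\ne0$.} $\Box$
\end{remark}

{\bf 5.2 Components of high weight.}
We now translate Proposition \ref{second} into a statement about these functions.

\begin{lemma}\label{slope}
Let $F$ be one of $T,\tau,R,\nabla T$, and let $d$ be its degree. Then all components of
$F$ in $SL_2$-modules $V_k$ with $k\geq2d$ vanish.
\end{lemma}

\Proof Regard such a component as a function $F_k$ on $P$ with values in binary forms of
degree $k$, and put $f(\psi)=F_k(\psi)(1,0)$. Call $\psi$ {\it adapted} to
$\lambda\in\gamma$ if $\psi{\bf v}(0)\in\ell_\gamma(\lambda)$. In this case the curve
$t\mapsto\R\psi{\bf v}(t)$ defines a parameter on $\gamma$ near $\lambda$. Let
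$\sigma(\psi)\in\cC(\lambda)$ be the corresponding velocity vector.

Two frames adapted to $\lambda$ differ by an upper triangular matrix $g$. If $g_1,g_2$ are
its diagonal entries, then
$$\sigma(\psi g)=\frac{g_2}{g_1}\,\sigma(\psi),\qquad
\nu(\psi g)=(g_1g_2)^{2m-1}\nu(\psi),$$
$$|f(\psi g)|=|g_1g_2|^{(2m-1)d/2}\,\Bigl|\frac{g_1}{g_2}\Bigr|^{k/2}|f(\psi)| .$$

Suppose first that $D$ is equiregular at $q=\pi(\lambda)$ and that $\zeta(\lambda)\neq0$
for the frame of subsection 4.4. Subtract from $Y_2,\dots,Y_m$ constant multiples of $Z$
so that $\lambda$ annihilates these fields at $q$. Since $w(Z)<w(Y_i)$ for $i\geq2$, this
affects neither \eqref{filt} nor the graded algebra. Apply the construction of subsection
4.1 to the new frame, and let $x$ and $z$ be the coordinates corresponding to $X$ and $Z$.
Then $\lambda=[dz]$, so $\lambda$ is fixed by all $\delta_\ve$. By Proposition
\ref{second} the limit $\widehat D$ is the flat model, and by Lemma \ref{quad} the point
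$\lambda$ is regular for it.

For $D$, for each $D_\ve$ and for $\widehat D$, the form $dx$ does not vanish on
$\pi_*\cC(\lambda)$, by \eqref{h2}. The form $dz$ is a coordinate on the line
$T_\gamma N/\Delta_\gamma=T_qM/\ker\lambda$. By the transformation rules above, the number
$$I(D)=|f(\psi)|\cdot|dx(\pi_*\sigma(\psi))|^{k/2}\cdot|dz(\nu(\psi))|^{-d/2}$$
does not depend on the adapted frame $\psi$. The map $\delta_\ve$ is an equivalence from
$D_\ve$ to $D$, with $\delta_\ve^*dx=\ve^2dx$ and $\delta_\ve^*dz=\ve^4dz$. Therefore
$$I(D)=\ve^{k-2d}\,I(D_\ve).$$
By Lemma \ref{limit} and Remark \ref{modelzero}, $I(D_\ve)\to I(\widehat D)=0$. As
$k\geq2d$, we get $f(\psi)=0$.

Now let $\lambda$ move along $\gamma$. We see that each binary form $F_k(\psi)$ over
$\gamma$ vanishes on an open set of directions, so it is zero. The points $\lambda$ under
consideration form an open dense set. Hence $F_k=0$ on all of $P$. \qed

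{\bf 5.3 The remaining components.}

\begin{prop}\label{zero}
The functions $T,\tau,R,S,Q$ vanish identically.
\end{prop}

\Proof {\it Step 1: consequences of Lemma \ref{slope}.} Recall that
$$\Lambda^2V=V_0\oplus V_4\oplus\dots\oplus V_{4m-4},\qquad
\mathfrak{gl}_2=V_0\oplus V_2 .$$
The function $\tau$ takes values in $V_{2m-1}$, so $\tau=0$. Only components of type $V_1$
survive in $T$. By the Clebsch--Gordan formula $\Lambda^2V^*\otimes V$ contains exactly one
copy of $V_1$, so $T$ takes values in this copy. Then $\nabla T$ takes values in
$V^*\otimes V_1=V_{2m}\oplus V_{2m-2}$. Since $2m-2\geq4$, we get $\nabla T=0$.

The tensor $R$ is trace-free, so it takes values in the single copy of $V_2$ in
$V_4\otimes\mathfrak{sl}_2$. A nonzero element of this copy is transposed to the map
$V_2\to V_4$ of multiplication by a nonzero quadratic form, which is injective. Hence at
each point of $P$
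\begin{equation}\label{onto}
\text{either }R=0,\text{ or the image of }R\text{ is }\mathfrak{sl}_2 .
\end{equation}
Using $\tau=0$ and $\nabla T=0$, we obtain from the Jacobi identity for $a^\#,b^\#,c^\#$
that
\begin{gather}
\cyc\om\bigl(T(a,b),c\bigr)=0,\label{B1}\\
\cyc\Bigl(T\bigl(T(a,b),c\bigr)+R(a,b)c+\om(a,b)Sc\Bigr)=0 .\label{B2}
\end{gather}
Note also that for a linear map $\Phi$ defined on $V$,
\begin{equation}\label{inj}
\cyc\om(a,b)\Phi(c)\equiv0\quad\text{implies}\quad\Phi=0 .
\end{equation}
Let $\sx,\mathsf h,\mathsf y$ be the standard basis of $\mathfrak{sl}_2$. Choose a basis
$e_{1-m},\dots,e_m$ of $V$ with $\mathsf he_j=(2j-1)e_j$ and $\sx e_j=e_{j+1}$. Vectors
with indices outside this range are zero. We have $\om(e_i,e_j)=0$ unless $i+j=1$.

\smallskip
{\it Step 2: $T=0$.} Apply the first equation of \eqref{struct} to the function $T$. Since
$\nabla T=0$, we get $\om(a,b)\,\eta(T)=R(a,b)\cdot T$. Taking the trace gives
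$\eta(T)=0$, so $R(a,b)\cdot T=0$.

Suppose that $T\neq0$ at some point. Then $R=0$ there, by \eqref{onto}. Moving along the
fiber, we may assume that $T$ is a highest weight vector of $V_1$. This means that
$\sx\cdot T=0$ and $T(e_i,e_j)\in\R e_{i+j}$. By \eqref{B2} and \eqref{inj}, the operator
$S$ then commutes with $\sx$ and has weight 2. So $S=\kappa\sx$ for some $\kappa\in\R$. On
$\mathfrak l=V\oplus\R\sx$ define
$$[a,b]=T(a,b)+\kappa\,\om(a,b)\,\sx,\qquad [\sx,a]=\sx a .$$
By \eqref{B1}, \eqref{B2} and the $\sx$-invariance of $T$ and $\om$, this is a Lie
algebra. It is graded by $\deg e_j=j$, $\deg\sx=1$.

The radical $\mathfrak r$ of $\mathfrak l$ is a graded ideal. In the semisimple algebra
$\mathfrak l/\mathfrak r$ the components of degrees $j$ and $-j$ have equal dimensions.
Since $\dim\mathfrak l_1=2$ and $\dim\mathfrak l_{-1}=1$, the radical contains a nonzero
element of degree 1. If this element is proportional to $\sx$, then
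$e_0=[\sx,e_{-1}]\in[\mathfrak l,\mathfrak r]$. Otherwise its bracket with $\sx$ shows
that $e_2\in\mathfrak r$. Then $e_{-2}\in\mathfrak r$, and this vector is nonzero because
$m\geq3$. So again $e_0=[\sx,[\sx,e_{-2}]]\in[\mathfrak l,\mathfrak r]$.

Elements of $[\mathfrak l,\mathfrak r]$ are ad-nilpotent. So $\ad e_0$ has zero trace on
each $\mathfrak l_j$. This trace is the coefficient of $e_j$ in $T(e_0,e_j)$. Hence
$T(e_0,\cdot)=0$. The identity
$$\sx\,T(e_i,e_j)=T(e_{i+1},e_j)+T(e_i,e_{j+1})$$
now gives $T(e_i,\cdot)=0$ for all $i\geq0$. Since $\ker\sx=\R e_m$, the same identity
gives $T(e_i,e_j)=0$ for $i,j<0$, by descending induction on $i+j$. So $T=0$, a
contradiction.

\smallskip
{\it Step 3: $R$, $S$ and $Q$ vanish.} Now \eqref{B2} is an $SL_2$-invariant linear
equation for $(R,S)$. If $R\neq0$ somewhere, this equation has a solution in which $R$ is
a highest weight vector of the copy of $V_2$ described above. For this solution
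$R(e_i,e_j)\in\mathfrak{sl}_2$ has weight $2(i+j)$, so it vanishes for $|i+j|>1$.
Substituting $(e_{-1},e_0,e_3)$ in \eqref{B2}, we get $R(e_{-1},e_0)e_3=0$. As
$R(e_{-1},e_0)\in\R\mathsf y$, it follows that $R(e_{-1},e_0)=0$. The condition
$\sx\cdot R=0$ gives
$$R(e_{i+1},e_j)+R(e_i,e_{j+1})=0\qquad(i+j=-2,\quad i,j\geq1-m).$$
So $R(e_i,e_j)=0$ whenever $i+j=-1$, and $\mathsf y$ is not in the image of $R$. But every
nonzero element of this copy of $V_2$ has image $\mathfrak{sl}_2$. Hence $R\equiv0$, and
$S\equiv0$ by \eqref{B2} and \eqref{inj}. Finally, the Jacobi identity for
$a^\#,b^\#,c^\#$ reduces to $\cyc\om(a,b)Q(c)=0$, so $Q\equiv0$. \qed

\section{Proof of Theorem \ref{main}}

Let $D$ be $\cW$-flat, and let $U\subset M$ be the open set of points where $D$ is flat.
We have to show that $U=M$.

\medskip
{\bf 6.1 Points of maximal class.}
Let $\lambda$ be a regular point, and let $\psi\in P$ be adapted to it. Choose in the same
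way $\lambda_0$, with $\zeta\neq0$, and $\psi_0\in P_0$ for $\Dfl$. By Proposition
\ref{zero} and Remark \ref{modelzero}, the canonical frames on $P$ and $P_0$ have the same
constant structural functions. So there is a local diffeomorphism which takes $\psi$ to
$\psi_0$ and one frame to the other.

It covers a local diffeomorphism $\chi:N\to N_0$. Since it preserves the fields $a^\#$, it
has the form $\psi'\mapsto\chi_*\circ\psi'$. Thus $\chi_*$ takes the distinguished
rational normal curves of $D$ to those of $\Dfl$, and $\ell_\gamma(\lambda)$ to
$\ell_{\gamma_0}(\lambda_0)$. The curves $\ell_\gamma$ identify $\cM$ locally with the
bundle of these rational normal curves. So $\chi$ lifts to a local diffeomorphism
$(\cM,\lambda)\to(\cM_0,\lambda_0)$ preserving the Jacobi curves. By Remark \ref{recover},
$\pi(\lambda)\in U$.

Thus $U$ contains all points of maximal class. By Proposition \ref{maxclass} it is dense.

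\medskip
{\bf 6.2 Continuation along abnormal trajectories.}
The $m$-dimensional osculating spaces of a rational normal curve in
$\mathbb P\Delta_\gamma$ form an embedded circle in the Grassmannian. We call it a
{\it standard circle}.

\begin{lemma}\label{persist}
If an abnormal extremal of $D$ has a regular point, then all its points are regular and
its Jacobi curve lies in one standard circle.
\end{lemma}

\Proof Two standard circles with a common arc coincide. So on a maximal interval of
regular points the Jacobi curve lies in one standard circle $\Gamma$. Suppose that this
interval has an endpoint on the extremal. The circle $\Gamma$ is compact and the Jacobi
curve is an immersion. Hence the jet of the Jacobi curve at the endpoint is the jet of a
regular parametrization of $\Gamma$. So the endpoint is regular, a contradiction. \qed

For the other extremals we need a computation in the flat model. In the coordinates
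$\zeta,p_2,\dots,p_m$ on the fibers of $(\Dfl^2)^\perp$,
$$\vec h=p_2Y_0-\zeta X-\zeta\sum_{i=2}^{m-1}p_{i+1}\partial_{p_i}.$$
Fix a base point. Let $\gamma_\zeta$ be the extremal starting over it with the given value
of $\zeta$, with $p_2=1$ and with $p_3=\dots=p_m=0$. These values are constant along
$\gamma_\zeta$. Modulo $\vec h$ and the Euler field $\partial_{p_2}+\zeta\partial_\zeta$,
the fields
$$(A_1,\dots,A_{2m})=(\partial_{p_m},\dots,\partial_{p_3},\ \partial_\zeta,\ X,\ Y_1,\
Z-\zeta Y_2,\ Y_3,\dots,Y_m)$$
give a basis of $\Delta_{\gamma_\zeta}$ at each point of $\gamma_\zeta$. The first $m$ of
them span the Jacobi curve. From \eqref{fm} we find that along $\gamma_\zeta$, modulo the
same two fields, $[\vec h,A_{2m}]=0$ and $[\vec h,A_i]=n_iA_{i+1}$, where
$$(n_1,\dots,n_{2m-1})=(\underbrace{\zeta,\dots,\zeta}_{m-3},\,-\zeta^2,\,1,\,-1,\,1,\,
\zeta^2,\,\underbrace{-\zeta,\dots,-\zeta}_{m-3}).$$
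Let $\mathcal N_\zeta$ be the nilpotent operator with $\mathcal N_\zeta A_i=n_iA_{i+1}$.
In the basis taken at the initial point, the Jacobi curve of $\gamma_\zeta$ is
$$s\mapsto e^{s\mathcal N_\zeta}\spn(A_1,\dots,A_m),\qquad s\in\R .$$
Let $\mathcal P_3$ and $\mathcal P_4$ be the Pl\"ucker coordinates with indices
$(1,\dots,m-2,m,m+2)$ and $(1,\dots,m-2,m+1,m+2)$. On this curve
$$\mathcal P_3=\pm s^3/3,\qquad \mathcal P_4=\pm s^4/12 .$$
We draw two conclusions.

\begin{itemize}
\item[(A)] For $\zeta\neq0$ the standard circle of $\gamma_\zeta$ consists of this curve
and the point $\spn(A_{m+1},\dots,A_{2m})$, where $\mathcal P_4=0$ since $m\geq3$. So this
circle has no point with $\mathcal P_3=0$ and $\mathcal P_4\neq0$.
\item[(B)] For $\zeta=0$ all other Pl\"ucker coordinates have degree $\leq2$ in $s$. So
the curve extends to $s=\infty$ as an immersed curve with parameter $1/s$. At that point
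$\mathcal P_4\neq0$, and $\mathcal P_3/\mathcal P_4=\pm4/s$ has a simple zero.
\end{itemize}

\begin{lemma}\label{extend}
Let $\lambda(t)$, $0\leq t\leq t_0$, be an abnormal extremal of $D$ with trajectory
$q(t)$. If $q(t)\in U$ for $t<t_0$, then $q(t_0)\in U$.
\end{lemma}

\Proof Moving the initial point, we may assume that $q(\cdot)$ is an embedded arc. It is
then an integral curve of a section $\xi$ of $D$. If the extremal has a regular point, the
claim follows from Lemma \ref{persist} and subsection 6.1. So assume that it has none. By
Lemma \ref{quad} and \eqref{h2}, for $t<t_0$ we have $\zeta=0$, and $\dot q(t)$ lies in
the line field \eqref{L}. Hence $[\xi,D^3]\subset D^3$ at all points $q(t)$, $t\leq t_0$.

Regard $\lambda(t)$ as an integral curve of $\vec u_\xi$ in $T^*M$. The flow of
$\vec u_\xi$ is linear on the fibers, and by the last inclusion it preserves $(D^3)^\perp$
over our arc. If $\mu(t)\in(D^3)^\perp$ is an integral curve over the arc, then
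$\lambda(t)+\mu(t)$ has the same $u_1,\dots,u_5$ as $\lambda(t)$. So it is again an
abnormal extremal over $q(t)$, $0\leq t\leq t_0$. Fix an equivalence of $D$ with $\Dfl$
near $q(0)$. After adding a suitable $\mu$ and rescaling, we may assume that our extremal
coincides near $t=0$ with $\gamma_0$.

Take a small transversal $N$ to $\cC$ at $\lambda(0)$ which contains the initial points of
the extremals $\gamma_\zeta$ for small $\zeta$. For each $\gamma\in N$ we have two
immersed curves in the Grassmannian of $\Delta_\gamma$: the Jacobi curve $J_\gamma$ for
$D$ and the Jacobi curve $J^{\rm fl}_\gamma$ for $\Dfl$. They have the same initial germ.
Choose Riemannian metrics on these Grassmannians depending smoothly on $\gamma$.
Parametrize both curves by arc length $l$, measured from $N$ in the direction of increasing
$t$. If $\gamma$ is regular, both curves lie in the same standard circle by Lemma
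\ref{persist}. Hence
\begin{equation}\label{same}
J_\gamma(l)=J^{\rm fl}_\gamma(l)\quad\text{whenever both sides are defined}.
\end{equation}
Regular $\gamma$ are dense in $N$, so \eqref{same} holds for all $\gamma\in N$.

Let $l_0$ be the value of $l$ at $\lambda(t_0)$. Let $l_\infty$ be the total length of the
forward half of $J^{\rm fl}_{\gamma_0}$; it is finite by (B). We claim that
$l_0<l_\infty$. Otherwise $J_{\gamma_0}$ is defined and smooth on both sides of
$l_\infty$. By \eqref{same} and (B), the function $\mathcal P_3/\mathcal P_4$ on this
curve is defined near $l_\infty$ and has a simple zero there, so it changes sign. Then for
small $\zeta\neq0$ this function also has a zero on $J_{\gamma_\zeta}$. This contradicts
(A) and Lemma \ref{persist}, and proves the claim.

So near $(\gamma_0,l_0)$ the pair $(\gamma,l)$ is a coordinate system both on $\cM$ and on
the corresponding manifold $\cM_0$ of the flat model. By \eqref{same} the distributions
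$\cJ$ agree in these coordinates. By Remark \ref{recover}, $q(t_0)\in U$. \qed

{\bf 6.3 End of the proof.}
By Lemma \ref{extend}, an abnormal trajectory through a point of the closed set
$\Sigma=M\setminus U$ lies entirely in $\Sigma$. So for $q\in\Sigma$ every vector of
$D(q)$ is the velocity of a smooth curve in $\Sigma$. By Bony's theorem \cite{bony}, a
closed set to which a smooth vector field is tangent in this sense is invariant under the
flow of the field. Thus $\Sigma$ is invariant under the flows of all sections of $D$. By
the Rashevskii--Chow theorem $\Sigma$ is open. Since $U$ is dense, $\Sigma$ is empty. This
proves Theorem \ref{main}. \qed

\section{Proofs of Theorem \ref{sharp} and Corollary \ref{gap}}

{\bf 7.1 Proof of Theorem \ref{sharp}.}
(a) Take the equation $z'=y_m^2+y_{m-j}^2$. Since $j\geq2$, equation \eqref{EL} has the
form \eqref{LF}, with $b_{2j}=\pm1$ and all other $b_k$ equal to zero. So
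$\cW_{2j}=\pm(dx)^{2j}$, and the other invariants vanish.

(b) Add to \eqref{fm} the relations
$$[Y_0,Z]=\ve Y_3\quad\text{if }m=3,\qquad\qquad
[X,Z]=[Y_0,Y_2]=\ve Y_m\quad\text{if }m\geq4 .$$
This gives a family of central extensions of $\gf_{m-1}$ by $\R Y_m$. The only new Jacobi
identity, the one for $X,Y_0,Y_1$, reads $[X,Z]=[Y_0,Y_2]$ and is satisfied. Let $D_\ve$
be the left-invariant distribution $\spn(X,Y_0)$, written in exponential coordinates.

The function $\cW_{2j}(\vec h/\zeta)$ is rational in $\ve$ and $v_i=p_i/\zeta$,
$2\leq i\leq m$. By Lemma \ref{quad} it is regular and equal to zero at $\ve=0$. Replace
$(X,Y_0)$ by $(aX,bY_0)$. This multiplies the function by $a^{2j}$ and $v_i$ by
$a^{i-1}b^{-1}$. It multiplies $\ve$ by $a^{-2}b^2$ if $m=3$, and by $a^{2-m}b$ if
$m\geq4$. So a term of the Taylor series which is linear in $\ve$ must be a multiple of
$$\ve v_iv_k\ \text{ with }\ i+k-4=2j\quad(m=3),\qquad
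\ve v_i\ \text{ with }\ i+1-m=2j\quad(m\geq4).$$
Both are impossible, because $i,k\leq m$ and $2j\geq4$. Hence $\cW_{2j}=O(\ve^2)$.

On the other hand, the bracket defines a natural bundle map
$D\to{\rm Hom}(D^3/D^2,TM/D^3)$. For $\Dfl$ it has rank 1. So for a family equivalent to
$\Dfl+O(\ve^2)$ all its $2\times2$ minors are $O(\ve^2)$. For our family one of these
minors equals $\pm\ve$. \qed

{\bf 7.2 Proof of Corollary \ref{gap}.}
Take a finite-dimensional space of germs of symmetries at $q$. Choose a connected
neighborhood $O$ of a regular point over $q$, consisting of regular points, such that all
these symmetries are defined on $\pi(O)$. They preserve the canonical frame of
\cite{dzloc} over $O$. So each of them is determined by its germ at any point of $\pi(O)$.

Suppose that all Wilczynski invariants vanish on $O$. Being rational on the fibers, they
then vanish over $\pi(O)$, and $D$ is flat at $q$ by Theorem \ref{main}. This is excluded,
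so some invariant is nonzero at a point of $O$. Near such a point there is a canonical
frame on a bundle of dimension $2n-3$ \cite{dzwil}. This gives the bound.

The distributions of Theorem \ref{sharp}(a) attain it. Their symmetries include the $2m$
shifts of $y$ by solutions of \eqref{EL}, the translations of $x$ and $z$, and the scaling
$(y,z)\mapsto(cy,c^2z)$, which makes $2m+3=2n-3$ in all. \qed

\end{document}
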